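\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propx}{Proposition}
\renewcommand{\thepropx}{\Alph{propx}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Surviving tori: a short proof and an obstruction]{Surviving Lower
Dimensional Tori of a Resonant Torus: a Short Proof and an Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Trujillo asserts that, for a class of non-convex analytic
Hamiltonians, an invariant $d$-torus survives every small perturbation of a
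torus with $l$ resonances. We give a short self-contained proof when $l=1$,
when $d=1$, and for all $d,l$ when the system is reversible. We do not prove
the remaining case. We show instead that its original proof cannot be correct:
that proof yields a torus close to an unperturbed one on a complex strip
independent of the perturbation, and for all $d,l\geq2$ there are arbitrarily
small perturbations with no such torus.
\end{abstract}

\maketitle

\section{Introduction}

Consider an analytic Hamiltonian $H=H_0+f$ with $m=d+l$ degrees of freedom, in
angles $\theta=(q,x)\in\T^d\times\T^l$ and actions
$I=(p,y)\in\R^d\times\R^l$. Suppose that $H_0$ induces on $\{I=0\}$ the linear
flow of frequency $(\omega,0)$, with $\omega\in\R^d$ Diophantine. This torus
has $l$ resonances, and it is the union of the invariant \emph{leaves}
$\{x=\varphi\}$, $\varphi\in\T^l$. One asks whether some leaf survives when $f$
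is small but otherwise arbitrary.

Trujillo \cite[Theorem 2.3]{Tru} states a positive answer for all $d$ and $l$,
under a saddle condition on the Hessian of $H_0$. This note simplifies the
proof in three cases: $l=1$, $d=1$, and reversible systems. \emph{It does not
prove the theorem in its stated generality.} For $d,l\geq2$ the argument of
\cite{Tru} has a gap, and the quantitative statement which that argument would
establish is false.

\subsection{Perturbation of a resonant torus}\label{sc:example}

The difficulty can be seen in the following example, where $l=2$ and
$\alpha,\alpha'$ are small, with $\alpha'>0$:
\[
H=\langle\omega,p\rangle-\tfrac12|p|^2+\tfrac12y_1^2
+\tfrac12(y_2-\alpha\sin x_1)^2+\alpha'\cos x_1 .
\]
The equilibria of the $(x,y)$ system are the points with $y=0$ and
$x_1\in\{0,\pi\}$, and each gives an invariant $d$-torus of frequency $\omega$.
For $\alpha=0$ the $x_1$ direction is hyperbolic at the maximum $x_1=0$ of the
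potential. No new small divisors arise there, which is why one looks for
surviving tori at such maxima.

The parameter $\alpha$ introduces a magnetic, or gyroscopic, force. When
$\alpha^2>\alpha'$, the variable $x_1$ oscillates around both $0$ and $\pi$,
with frequencies $(\alpha^2\mp\alpha')^{1/2}$. This is the classical phenomenon
of gyroscopic stabilization. If $d\geq2$, these small frequencies can coincide
with divisors $\langle k,\omega\rangle$, and all the equilibria can be forced at
resonance at once.

\subsection{Previous results}

Non-degenerate perturbations were treated by Treshchev \cite{Tre}. For arbitrary
perturbations of convex Hamiltonians, the case $d=1$ is due to Bernstein and
Katok \cite{BK} and the case $l=1$ to Cheng \cite{Ch}. Under the saddle
condition, Plotnikov and Kuznetsov \cite{PK} proved the case $l=1$ with two
counter-terms and the Nash--Moser theorem. Corsi, Feola and Gentile \cite{CFG}
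proved it by resummation of series, for perturbations depending only on the
angles.

For any $l$, Corsi and Gentile \cite{CG} found quasi-periodic solutions of
rotators under a reversible forcing. They use reversibility to cancel a term
linear in $\langle k,\omega\rangle$ in the corrected divisors, and the same term
is the obstruction here. Our counterexample depends on the actions, so it does
not decide their question about forcings which depend only on the angles. The
recent work of Tong, Qin and Li \cite{TQL} gives $l+1$ tori for any fixed
perturbation $\epsilon f$, but for most frequencies, not for a prescribed one.

All references to \cite{Tru} are to the arXiv version of September 2021. A later
version is cited in \cite{TQL}; we have not seen it.

\subsection{Resonant tori with any number of resonances}

Our proof of existence is a Newton iteration for the Euler--Lagrange equation.
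It needs no symplectic changes of variables, no normal form, no reduction of the
normal dynamics to constant coefficients, and no cut-off functions. The
linearized equation is solved by one energy inequality.

Several ingredients are borrowed. The action is Percival's \cite{Pe}, and
counter-terms go back to Moser \cite{M67}. The leaf is chosen at an extremum of
the averaged action, as in \cite{PK,CG,Tru}. For maximal tori, multiplying the
unknown by the Jacobian of the approximate solution is the device of
\cite{M88,SZ,LM}. Derivatives with respect to the label $\varphi$ appear in
\cite{PK,Tru}, where they relate a normal form to the Hessian of the action. The
simplification comes from using these derivatives inside the Newton step, where
they make the normal form unnecessary.

\section{Statements of the main results}

\subsection{Notations}

Let $\T=\R/2\pi\Z$, and let $|k|=\sum|k_i|$ for integer vectors. We write
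$\T^n_r$ for the complex strip $\max|\im\theta_i|<r$ and $B^n_s$ for the ball of
radius $s$ in $\C^n$. We set $\Sigma_{r,s}=\T^m_r\times B^d_s\times B^l_s$. The
supremum norm on a set $V$ is $\|\cdot\|_V$. Hamiltonians and tori are real for
real arguments. Throughout, $d,l\geq1$ and
\[
|\langle k,\omega\rangle|\geq\gamma|k|^{-\tau}
\qquad\text{for all }k\in\Z^d\setminus\{0\},
\]
for some $\gamma>0$ and $\tau\geq1$. We put $D=\langle\omega,\partial_q\rangle$
and denote by $\M$ the average over $q\in\T^d$. The inverse of $D$ on analytic
functions of zero average is $D^{-1}$.

\subsection{Statements}

Let $H_0$ be holomorphic on $\Sigma_{r,s}$ and of the form
\begin{equation}\label{eq:H0}
H_0(\theta,I)=\langle\omega,p\rangle+\tfrac12\langle SI,I\rangle+O(|I|^3),
\qquad S=\begin{pmatrix}A&B\\B^T&C\end{pmatrix},
\end{equation}
where the remainder may depend on $\theta$. We assume that
\begin{equation}\label{eq:saddle}
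C\ \text{ and }\ A-BC^{-1}B^T\ \text{ are definite, of opposite signs.}
\end{equation}
This contains the setting of \cite[Theorem 2.3]{Tru}. The Hamiltonian $N+h$
considered there takes the form \eqref{eq:H0}, up to a constant and on a smaller
domain, after the unimodular change $(\theta,I)\mapsto(K^{-1}\theta,K^TI)$.
Condition (iii) of that theorem, as printed, gives $C<0<A$ and hence
\eqref{eq:saddle}. Its conclusion is that for every sufficiently small $f$ there
is an analytic torus $\phi$ satisfying
\begin{equation}\label{eq:inv}
D\phi=X_H\circ\phi,\qquad H=H_0+f.
\end{equation}

Let $\phi_\varphi(q)=(q,\varphi,0,0)$. We call a solution of \eqref{eq:inv} a
\emph{surviving torus of width $r'$} if, for some $\varphi\in\T^l$, the
difference $\phi-\phi_\varphi$ is a holomorphic map $\T^d_{r'}\to\C^{2m}$
bounded by $1$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:H0}, \eqref{eq:saddle} and one of the following:
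\begin{enumerate}[\upshape(a)]
\item $l=1$;
\item $d=1$;
\item $H_0$ and $f$ are invariant under $(q,x,p,y)\mapsto(-q,x,p,-y)$.
\end{enumerate}
For $0<r'<r$ there are $\epsilon_0,c>0$, independent of $f$, with the following
property. If $f$ is holomorphic on $\Sigma_{r,s}$ and
$\|f\|_{\Sigma_{r,s}}\leq\epsilon$ with $0<\epsilon<\epsilon_0$, then $H_0+f$
has an embedded surviving torus $\phi$ of width $r'$, and
\[
\|\phi-\phi_\varphi\|_{\T^d_{r'}}\leq\epsilon|\log\epsilon|^c
\qquad\text{for some }\varphi\in\T^l.
\]
\end{thm}

\begin{thm}\label{thm:counter}
Let $d,l\geq2$ and $H_0=\langle\omega,p\rangle-\frac12|p|^2+\frac12|y|^2$. For
all $r,s,r',\epsilon>0$ there is an entire function $f$ with
$\|f\|_{\Sigma_{r,s}}<\epsilon$ such that $H_0+f$ has no surviving torus of
width $r'$.
\end{thm}

Thus survival under arbitrary perturbations, with a width independent of $f$,
holds for the whole class \eqref{eq:H0}--\eqref{eq:saddle} if and only if
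$\min\{d,l\}=1$.

Theorem \ref{thm:counter} contradicts the two propositions on which the proof in
\cite{Tru} rests, those of its Sections 3.1 and 3.2. Applied to
$f_0=f(q,x+\varphi,p,y)$, they produce the torus $\Phi^\infty(\varphi_0,\cdot,0)$,
which is a surviving torus of the fixed width $r_0/2$. The gap is in
\cite[Lemma 5.2]{Tru}. There the coefficient $d_{xy}$ of the mixed terms
$x_iy_j$ is removed by choosing $\M D_{xx}=\M d_{xy}$ (see
\cite[Lemma 6.4]{Tru}). But $D_{xx}$ is a diagonal block of the Hessian of a
generating function, so it must be symmetric. For $l\geq2$ the antisymmetric
part of $\M d_{xy}$ remains. It is the magnetic term of Section
\ref{sc:example}.

Theorem \ref{thm:counter} does not exclude solutions of \eqref{eq:inv} in other
homotopy classes, or with widths that shrink with $f$. For $d,l\geq2$ and no
symmetry, we neither prove nor disprove the bare assertion that
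\eqref{eq:inv} has some analytic solution.

\subsection{Outline of the proof}

We deform all the leaves at once, and solve the Euler--Lagrange equation up to a
counter-term $\nabla\zeta(\varphi)$, where $\zeta$ is the action of the deformed
leaf. The derivatives of this family in $q$ and $\varphi$ form a frame. In that
frame the linearized equation is coercive wherever $\nabla^2\zeta$ is almost
non-negative, so a Newton step can be made there (Proposition
\ref{prop:step}). At each step we keep only those $\varphi$ which almost
minimize $\zeta$ (Proposition \ref{prop:select}). They form nested compact sets,
and the counter-term vanishes in the limit on their intersection.

\subsection{The Lagrangian form}

Replacing $(H,\omega)$ by $(-H,-\omega)$ changes neither the hypotheses nor the
tori, so we assume $C>0$. Put
\[
a=S^{-1},\qquad E_-=\R^d\times\{0\},\qquad E_+=S(\{0\}\times\R^l).
\]
These two subspaces are orthogonal for the form $a$. The form is negative on
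$E_-$, where its matrix is $(A-BC^{-1}B^T)^{-1}$. It is positive on $E_+$,
because $\langle aS(0,y),S(0,y)\rangle=\langle Cy,y\rangle$. Hence
$\R^m=E_-\oplus E_+$. Let $\sigma$ be the linear map equal to $\pm\Id$ on
$E_\pm$. Then $\sigma^Ta$ is symmetric and positive definite; let $c_0$ be its
least eigenvalue. In case (c) we have $B=0$ and $\sigma(q,x)=(-q,x)$.

Fix $r'<r_1<r_2<r$. By the contraction principle there is $s_1>0$ such that, for
$\epsilon$ small and $(\theta,v)\in\T^m_{r_2}\times B^m_{s_1}$, the equation
$\partial_IH(\theta,I)=(\omega,0)+v$ has a unique small solution $I(\theta,v)$.
It is holomorphic, and it differs by $O(\epsilon)$ from the solution for $f=0$.
The Legendre transform
\[
L(\theta,v)=\langle(\omega,0)+v,I(\theta,v)\rangle-H(\theta,I(\theta,v))
\]
satisfies $L_v=I$ and $L_\theta=-H_\theta$. After decreasing $r_2$ and $s_1$
slightly, Cauchy's inequalities give
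\begin{equation}\label{eq:L}
L=\tfrac12\langle av,v\rangle+L_3+L_f .
\end{equation}
Here $L_3=O(|v|^3)$ is independent of $f$ and has bounded derivatives, and each
derivative of $L_f$ is $O(\epsilon)$. In case (c),
$L(\sigma\theta,-\sigma v)=L(\theta,v)$.

Our unknown is a $\C^m$-valued function $u$ of $z=(q,\varphi)$ with $\M u=0$. We
write $\partial$ and $\nabla$ for the Jacobian and the gradient in $z$. The
function $L$ and its derivatives are always evaluated at $(z+u,Du)$. Set
\[
Z=\Id+\partial u,\qquad \E(u)=L_\theta-DL_v,\qquad \zeta_u=\M L,\qquad
R(u)=\E(u)-\nabla\zeta_u .
\]
The action $\zeta_u$ depends only on $\varphi$. If $\E(u)(\cdot,\varphi)=0$,
then $\phi=(z+u,L_v)(\cdot,\varphi)$ solves \eqref{eq:inv}. Integrating by
parts, and then using $\M Z=\Id$, we get
\begin{equation}\label{eq:mean}
\M(Z^T\E)=\M\big(Z^TL_\theta+(DZ)^TL_v\big)=\nabla\zeta_u,
\qquad \M(Z^TR)=0 .
\end{equation}

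\section{Proof of Theorem \ref{thm:main}}

In Sections 3--5 the letter $c$ denotes various constants depending only on
$H_0,r,s,r',\gamma,\tau$. All scales are expressed through one large parameter
$t$:
\[
\delta=e^{-t},\qquad \rho=t^{-6\tau-1}.
\]
For a non-empty compact set $P\subset\T^l$ and $0<b\leq r_1$ we define
\begin{gather*}
V(P,b,\rho)=\T^d_b\times\{\varphi\in\C^l/2\pi\Z^l:\dist(\varphi,P)<\rho\},\\
\|u\|^*_V=\|u\|_{C^4(V)}+\|D^{-1}\partial u\|_V .
\end{gather*}
A \emph{deformation} on such a domain $V$ is a holomorphic map $u:V\to\C^m$ with
$\M u=0$, real for real $z$. In case (c) we also require
$u(\sigma z)=\sigma u(z)$. It is \emph{small} if $\|u\|_V^*\leq\lambda$.

The constant $\lambda$ is fixed in Lemma \ref{lem:energy}. We take it small
enough that $(z+u,Du)$ stays in the domain of $L$ whenever
$\|u\|^*_V\leq2\lambda$ and $t$ is large, and we assume $\epsilon\leq\lambda$.
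For a small deformation, the derivatives of $\zeta_u$ up to order three are
bounded by $c$.

\subsection{The Newton scheme}

\begin{propx}\label{prop:step}
Let $t$ be large and $b>2/t$. Let $u$ be a small deformation on $V=V(P,b,\rho)$
such that $\|R(u)\|_V\leq\delta$ and $\nabla^2\zeta_u\geq-\rho\,\Id$ on $P$.
Then there is a deformation $\xi$ on $V^+=V(P,b-2/t,\rho/4)$ with
\[
\|\xi\|^*_{V^+}\leq t^c\delta,\qquad
\|R(u+\xi)\|_{V^+}+\|\zeta_{u+\xi}-\zeta_u\|_{V^+}\leq t^c\delta^2 .
\]
\end{propx}

\subsection{Vanishing of the counter-term}

We say that $P$ \emph{traps} a function $\zeta$ with parameters $(\delta,\rho)$
if
\[
\zeta(\varphi)\geq\min_P\zeta+\delta
\qquad\text{for all }\varphi\in\T^l\setminus P\text{ with }\dist(\varphi,P)<\rho .
\]

\begin{propx}\label{prop:select}
Let $t$ be large and let $u$ be a small deformation on $V(P,b,\rho)$. Suppose
that $P$ traps $\zeta=\zeta_u$ with parameters $(\delta,\rho)$, and put
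\[
P^+=\{\varphi\in P:\zeta(\varphi)\leq\min_P\zeta+\delta\}.
\]
\begin{enumerate}[\upshape(i)]
\item On $P^+$ we have $|\nabla\zeta|\leq\rho$ and $\nabla^2\zeta\geq-\rho\,\Id$.
\item Let $\zeta^+$ be real and continuous, with $|\zeta^+-\zeta|\leq\delta/4$,
on the $\rho/4$-neighbourhood of $P^+$ in $\T^l$. Then $P^+$ traps $\zeta^+$
with parameters $(\delta/2,\rho/4)$.
\end{enumerate}
\end{propx}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:L}, $\|R(0)\|_{\T^m_{r_1}}\leq c_1\epsilon$ for some constant
$c_1$. Define
\[
e^{-t_0}=c_1\epsilon,\qquad t_{n+1}=\tfrac32t_n,\qquad
b_0=r_1,\qquad b_{n+1}=b_n-2/t_n ,
\]
and let $\delta_n,\rho_n$ correspond to $t_n$. For $\epsilon$ small we have
$b_n>r_1-6/t_0>r'$ and $\rho_{n+1}\leq\rho_n/4$.

We construct non-empty compact sets $P_0\supset P_1\supset\cdots$ and small
deformations $u_n$ on $V_n=V(P_n,b_n,\rho_n)$ such that
\[
\|R(u_n)\|_{V_n}\leq\delta_n
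\quad\text{and}\quad
P_n\text{ traps }\zeta_{u_n}\text{ with parameters }(\delta_n,\rho_n).
\]
Start with $u_0=0$ and $P_0=\T^l$. Given $u_n$ and $P_n$, let $P_{n+1}=P_n^+$.
By Proposition \ref{prop:select}(i), Proposition \ref{prop:step} applies on
$V(P_{n+1},b_n,\rho_n)$. It gives $\xi_n$, and we set $u_{n+1}=u_n+\xi_n$. For
$t_0$ large,
\[
t_n^c\delta_n^2\leq\delta_n^{3/2}=\delta_{n+1}\leq\delta_n/4,\qquad
\|u_{n+1}\|^*_{V_{n+1}}\leq\sum_{j\leq n}t_j^c\delta_j
\leq2t_0^c\delta_0\leq\lambda .
\]
Together with Proposition \ref{prop:select}(ii), this completes the induction.

Choose $\varphi\in\bigcap P_n$. The functions $u_n(\cdot,\varphi)$ converge on
$\T^d_{r'}$, with their derivatives up to order four, to a limit $u$ of size at
most $2t_0^c\delta_0$. At this value of $\varphi$,
\[
|\E(u_n)|\leq|R(u_n)|+|\nabla\zeta_{u_n}|\leq\delta_n+\rho_n\to0 .
\]
Thus $\E(u)=0$, and $\phi=((q,\varphi)+u,L_v)$ solves \eqref{eq:inv}. Since
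$L_v=O(|Du|+\epsilon)$, the stated bound holds. The map $\phi$ is an embedding
because its $q$ component is $C^1$-close to the identity.\qed

\section{Proof of Proposition \ref{prop:select}}

Let $\varphi\in P^+$. On the real ball of radius $\rho$ about $\varphi$ we have
$\zeta\geq\min_P\zeta\geq\zeta(\varphi)-\delta$. Put $h=\delta^{1/3}<\rho$. For
every real unit vector $v$, Taylor's formula gives
\[
\pm h\langle\nabla\zeta(\varphi),v\rangle
+\tfrac12h^2\langle\nabla^2\zeta(\varphi)v,v\rangle\geq-ch^3 .
\]
Adding the two inequalities gives $\nabla^2\zeta(\varphi)\geq-ch\,\Id$. Since
$\nabla^2\zeta$ is bounded, they also give $|\nabla\zeta(\varphi)|\leq ch$. For
$t$ large $ch\leq\rho$, which proves (i).

A real point of the neighbourhood in (ii) which is not in $P^+$ satisfies
$\zeta\geq\min_P\zeta+\delta$, whether or not it is in $P$. So
$\zeta^+\geq\min_P\zeta+3\delta/4$ there. On the other hand, $P^+$ contains the
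minimum points of $\zeta$ on $P$, so
$\min_{P^+}\zeta^+\leq\min_P\zeta+\delta/4$. This proves (ii).\qed

\section{Proof of Proposition \ref{prop:step}}

We write $\E,R,\zeta$ for $\E(u),R(u),\zeta_u$, and $\E'$ for the linearization
of $\E$ at $u$. With $I=L_v(z+u,Du)$, define the $m\times m$ matrices
\begin{gather*}
\beta=\nabla^2\zeta,\qquad G=Z^TL_{vv}Z,\qquad Y=D^{-1}\partial u,\\
\Omega=(\partial I)^TZ-Z^T\partial I,\qquad \bar\Omega=\M\Omega .
\end{gather*}
The matrices $\beta$ and $\bar\Omega$ depend only on $\varphi$, with Lipschitz
constant at most $c$ on balls in the domain. By \eqref{eq:L}, the matrices
$G-a$, $Y$ and $\bar\Omega$ are bounded by $c\lambda$. The following two lemmas
are proved at the end of the section.

\begin{lem}\label{lem:frame}
For every analytic $\C^m$-valued function $w$,
\[
Z^T\E'(Zw)=Tw+Z^T(\partial R)w+\Xi\,Dw,
\]
where $\Xi=D^{-1}\big(Z^T\partial R-(\partial R)^TZ\big)$ and
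\[
Tw=-D\big(G\,Dw-Y^T\beta w\big)+(\bar\Omega-\beta Y)Dw+\beta w .
\]
\end{lem}

Let $\Pi$ be the projection onto the Fourier modes $0<|k|\leq t^3$ in $q$. On
these modes $|\langle k,\omega\rangle|\geq\nu:=\gamma t^{-3\tau}$. To each
$\tilde w$ in the range of $\Pi$ we associate
\[
w=\tilde w+\M(YD\tilde w).
\]
Since $Z=\Id+DY$, this choice of the average of $w$ gives
\begin{equation}\label{eq:zero}
\M(Zw)=\M(w-YDw)=0,\qquad \M(Tw)=\beta\,\M(w-YDw)=0 .
\end{equation}

\begin{lem}\label{lem:energy}
Assume the hypotheses of Proposition \ref{prop:step}, with $\lambda$ small and
$t$ large. Fix a complex $\varphi$ with $\dist(\varphi,P)<\rho$ and a torus
$\{\im q=\mathrm{const}\}\subset\T^d_b$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be
the Hermitian product and the norm of $L^2$ on that torus, with normalized
measure. Then, for all $\tilde w$ in the range of $\Pi$,
\[
\re\,(Tw,\sigma\tilde w)\geq\tfrac12c_0\|D\tilde w\|^2 .
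\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:step}]
The projection $\Pi$ is orthogonal for the product in Lemma \ref{lem:energy}. So
for each $\varphi$ the map $\tilde w\mapsto\Pi Tw$ is an injective endomorphism
of a finite dimensional space. Hence there is a unique $\tilde w$ with
\begin{equation}\label{eq:galerkin}
\Pi(Tw+Z^TR)=0 .
\end{equation}
It is holomorphic in $\varphi$ and real for real arguments.

In case (c), the substitution $z\mapsto\sigma z$ has the following effect:
\begin{equation}\label{eq:sym}
R\mapsto\sigma R,\qquad
(Z,G,\beta)\mapsto\sigma(Z,G,\beta)\sigma,\qquad
(Y,\Omega)\mapsto-\sigma(Y,\Omega)\sigma .
\end{equation}
It also changes $D$ into $-D$. Thus $\sigma\tilde w(\sigma z)$ solves
\eqref{eq:galerkin} too, and uniqueness gives $w(\sigma z)=\sigma w(z)$. By
\eqref{eq:zero}, $\xi=Zw$ is therefore a deformation in all cases.

Lemma \ref{lem:energy} gives
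$\|D\tilde w\|^2\leq c\delta\|\tilde w\|\leq c\delta\nu^{-1}\|D\tilde w\|$. So
$\|\tilde w\|\leq c\delta\nu^{-2}$ on each of the tori considered. There are at
most $ct^{3d}$ modes, whence $\|w\|_V\leq t^c\delta$. By Cauchy's inequalities,
the derivatives of $w$, $\xi$ and $R$ up to order four are bounded by
$t^c\delta$ on $V'=V(P,b-1/t,\rho/2)$. Lemma \ref{lem:fourier} then gives
\[
\|\xi\|^*_{V^+}+\|\Xi\|_{V^+}\leq t^c\delta .
\]

The function $g=Tw+Z^TR$ is bounded by $t^c\delta$ on $V'$. By \eqref{eq:mean},
\eqref{eq:zero} and \eqref{eq:galerkin}, it contains only modes $|k|>t^3$. So
Lemma \ref{lem:fourier} gives
$\|g\|_{V^+}\leq t^c\delta e^{-t^2/2}\leq t^c\delta^2$. By Lemma
\ref{lem:frame},
\[
Z^T(R+\E'\xi)=g+Z^T(\partial R)w+\Xi\,Dw ,
\]
and the right side is bounded by $t^c\delta^2$ on $V^+$. Now $\E(u)$ is a
holomorphic function of $(z+u,Du,D^2u)$, so Taylor's formula yields
\begin{equation}\label{eq:new}
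\|\E(u+\xi)-\nabla\zeta\|_{V^+}\leq t^c\delta^2 .
\end{equation}
Applying \eqref{eq:mean} to $u+\xi$, we find
\[
\nabla\zeta_{u+\xi}-\nabla\zeta
=\M\big((Z+\partial\xi)^T(\E(u+\xi)-\nabla\zeta)\big).
\]
With \eqref{eq:new}, this gives $\|R(u+\xi)\|_{V^+}\leq t^c\delta^2$. Finally,
since $\M\xi=0$,
\[
\zeta_{u+\xi}-\zeta=\M\langle\E,\xi\rangle+O(t^c\delta^2)
=\M\langle R,\xi\rangle+O(t^c\delta^2)=O(t^c\delta^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frame}]
We have $\E'\xi=L_{\theta\theta}\xi+L_{\theta v}D\xi-D(L_{v\theta}\xi+L_{vv}D\xi)$,
where $L_{\theta v}=L_{v\theta}^T$. The chain rule gives
\[
\E'Z=\partial\E,\qquad \partial I=L_{v\theta}Z+L_{vv}DZ .
\]
By the product rule,
\[
\E'(Zw)=(\partial\E)w+(L_{\theta v}Z-\partial I)Dw-D(L_{vv}Z\,Dw).
\]
Multiplying by $Z^T$ and moving $Z^T$ inside the last derivative, we obtain
\begin{equation}\label{eq:first}
Z^T\E'(Zw)=Z^T(\partial\E)w+\Omega\,Dw-D(G\,Dw).
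\end{equation}
Next, $DI=L_\theta-\E$ gives
$D\partial I=L_{\theta\theta}Z+L_{\theta v}DZ-\partial\E$. Hence
\[
D(Z^T\partial I)+Z^T\partial\E
=Z^TL_{\theta\theta}Z+Z^TL_{\theta v}DZ+(DZ)^TL_{v\theta}Z+(DZ)^TL_{vv}DZ ,
\]
which is a symmetric matrix. Therefore
$D\Omega=Z^T\partial\E-(\partial\E)^TZ$. Substitute
$\partial\E=\beta+\partial R$ and $Z=\Id+DY$ to get
\[
D(\Omega-Y^T\beta+\beta Y)=Z^T\partial R-(\partial R)^TZ .
\]
So the right side has zero average, and
$\Omega=\bar\Omega+Y^T\beta-\beta Y+\Xi$. Insert this in \eqref{eq:first}, and
note that $Z^T\beta w+Y^T\beta Dw=\beta w+D(Y^T\beta w)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Put $X=\|D\tilde w\|$. Then $\|\tilde w\|\leq X/\nu$, and the constant
$w-\tilde w$ is bounded by $c\lambda X$. Choose $\varphi_0\in P$ with
$|\varphi-\varphi_0|<\rho$, and consider the real matrices
\[
\Omega_0=\bar\Omega(\varphi_0),\qquad
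\beta_0=\beta(\varphi_0)+\rho\,\mathrm{diag}(0,\Id_l).
\]
The matrix $\beta_0$ is symmetric and non-negative. It annihilates $E_-$, so
$\beta_0\sigma=\beta_0$. Replacing $\beta,\bar\Omega$ by $\beta_0,\Omega_0$
changes $(Tw,\sigma\tilde w)$ by at most $c\rho\nu^{-2}X^2\leq cX^2/t$. After
this replacement, and an integration by parts, $(Tw,\sigma\tilde w)$ becomes
\begin{multline*}
(GD\tilde w,\sigma D\tilde w)+(\beta_0\tilde w,\tilde w)
-(Y^T\beta_0w,\sigma D\tilde w)\\
-(YD\tilde w,\beta_0\tilde w)+(\Omega_0D\tilde w,\sigma\tilde w).
\end{multline*}
The first term has real part at least $(c_0-c\lambda)X^2$. The second is
non-negative; call it $W^2$. Since $\|\beta_0\tilde w\|\leq cW$, the third and
fourth are bounded by $c\lambda X(W+X)$.

The last term is the gyroscopic one, and it is the reason for the hypotheses
(a)--(c). In case (b) we have $\|\tilde w\|\leq X/|\omega|$, so this term is
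bounded by $c\lambda X^2$. In cases (a) and (c) we show that its real part is
zero. With $U=z+u$,
\[
\Omega_{ij}=\partial_i\langle I,\partial_jU\rangle
-\partial_j\langle I,\partial_iU\rangle .
\]
This has zero average for $i,j\leq d$, so the antisymmetric form $\Omega_0$
vanishes on $E_-\times E_-$. It also vanishes on $E_+\times E_+$: in case (a)
because $E_+$ is a line, and in case (c) by \eqref{eq:sym}. Hence
$\sigma^T\Omega_0\sigma=-\Omega_0$, which means that $\sigma^T\Omega_0$ is
symmetric. As $D$ is skew-adjoint, $(\sigma^T\Omega_0D\tilde w,\tilde w)$ is
purely imaginary.

In all three cases,
\[
\re\,(Tw,\sigma\tilde w)\geq(c_0-c\lambda-c/t)X^2+W^2-c\lambda XW .
\]
This is at least $\frac12c_0X^2$ for $\lambda$ small and $t$ large.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

We follow the example of Section \ref{sc:example}. We make the oscillations
linear to a high order, and force them at resonance.

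\subsection{The perturbation}

We may assume $r'\leq r$. Fix an integer $n$ with $2nr'>75r$, and let
\[
\chi(x)=\sum_{j=0}^{n-1}\binom{2j}{j}\frac{\sin^{2j+1}x}{4^j(2j+1)} .
\]
This is a Taylor polynomial of $\arcsin$, evaluated at $\sin x$. Its
coefficients are positive, and the full series
$\sum\binom{2j}{j}4^{-j}\sin^{2j}x$ has sum $1/|\cos x|$. So for real $x$
\begin{equation}\label{eq:chi}
|\chi'(x)|\leq1,\qquad |\sin x|\leq|\chi(x)|\leq\pi/2,\qquad
\chi(x+\pi)=-\chi(x).
\end{equation}
Near $0$ we have $\chi(x)=x+O(x^{2n+1})$ and $\chi'(x)=1+O(x^{2n})$. Let $F$ be
a primitive of $\chi$; it is a trigonometric polynomial.

By Lemma \ref{lem:k} there are arbitrarily large $J$, and $k\in\Z^d$ with
$0<|k|\leq8J$, such that $\nu=|\langle k,\omega\rangle|$ satisfies
\begin{equation}\label{eq:gap}
\gamma(8J)^{-\tau}\leq\nu\leq c/J,\qquad
|\langle j,\omega\rangle|\geq4\nu\quad\text{for }0<|j|\leq J .
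\end{equation}
In this section constants may depend on $n$, but not on $J$. Put
\[
\mu=e^{-25rJ},\qquad g(q)=\cos\langle k,q\rangle+\cos\langle3k,q\rangle ,
\]
and define
\[
f=-\sqrt5\,\nu\,y_2\,\chi(x_1)+\tfrac52\nu^2\chi(x_1)^2+4\nu^2F(x_1)
+\mu\,g(q)\chi(x_1).
\]
Then $\|f\|_{\Sigma_{r,s}}\leq c(\nu+e^{-rJ})$, which tends to zero as
$J\to\infty$.

\subsection{Non-existence of a surviving torus}

Suppose that $\phi$ is a surviving torus of width $r'$. Denote its $q$ component
by $q+u(q)$ and its $x_1$ component by $v(q)$. Since $f$ does not depend on
$x_2$, the component $y_2$ is constant. Since $x_2$ is a periodic function and
$Dx_2=y_2-\sqrt5\,\nu\chi(v)$, this constant is $\sqrt5\,\nu\,\M\chi(v)$.
Hamilton's equations therefore give
\begin{align}
D^2u&=\mu\,\nabla g(q+u)\,\chi(v),\label{eq:u}\\
D^2v&=-5\nu^2\big(\chi(v)-\M\chi(v)\big)\chi'(v)-4\nu^2\chi(v)
-\mu\,g(q+u)\chi'(v).\label{eq:v}
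\end{align}
From now on $q$ is real and $\|\cdot\|$ is the normalized $L^2(\T^d)$ norm.

\emph{The torus is almost flat.} Write $v-\M v=v_<+v_>$, where $v_<$ contains
the modes $0<|j|\leq J$, and split $u$ in the same way. The bound on the strip
$\T^d_{r'}$ gives $|u_>|+|v_>|\leq ce^{-r'J/2}$. By \eqref{eq:chi},
\[
\|\chi(v)-\M\chi(v)\|\leq\|\chi(v)-\chi(\M v)\|\leq\|v_<\|+\|v_>\| .
\]
Project \eqref{eq:v} onto the functions of zero average, and use \eqref{eq:gap}:
\[
16\nu^2\|v_<\|\leq\|D^2v\|\leq9\nu^2\big(\|v_<\|+\|v_>\|\big)+2\mu .
\]
Likewise \eqref{eq:u} gives $16\nu^2\|u_<\|\leq cJ\mu$. Hence
$\|u_<\|+\|v_<\|\leq ce^{-r'J/2}$. These two functions have at most $cJ^d$
modes, so for $J$ large
\[
|u-\M u|+|v-\M v|\leq\eta:=e^{-r'J/3}\qquad\text{on }\T^d .
\]

\emph{It lies near an equilibrium.} The average of \eqref{eq:v} gives
$4\nu^2|\M\chi(v)|\leq5\nu^2\eta+2\mu$. By \eqref{eq:chi},
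$|\sin\M v|\leq|\chi(\M v)|\leq c\eta$. Thus $v=\pi j_0+w$, with $j_0\in\Z$ and
$|w|\leq c\eta$. Let $\pm$ be the sign of $(-1)^{j_0}$. Then
$\chi(v)=\pm w+O(\eta^{2n+1})$ and $\chi'(v)=\pm1+O(\eta^{2n})$, so \eqref{eq:v}
becomes
\begin{equation}\label{eq:res}
D^2w+5\nu^2(w-\M w)\pm4\nu^2w=\mp\mu\,g(q+u)+O(\eta^{2n}).
\end{equation}

\emph{The forcing is resonant.} Take the Fourier coefficient of \eqref{eq:res}
at $3k$ if the sign is $+$, and at $k$ if it is $-$. The left side contributes
zero, because $5+4=3^2$ and $5-4=1$. Since $g(q+u)=g(q+\M u)+O(J\eta)$, the same
coefficient of $g(q+u)$ has modulus $\frac12+O(J\eta)$. For $J$ large we
conclude that
\[
e^{-25rJ}=\mu\leq c\,\eta^{2n}=c\,e^{-2nr'J/3}.
\]
By the choice of $n$, this is false when $J$ is large.\qed

\section{Lemmata}

\begin{lem}\label{lem:fourier}
Let $t\geq1$ and $b>1/t$. Let $g$ be holomorphic on $\T^d_b$, with $|g|\leq1$
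and $\M g=0$. Then $|D^{-1}g|\leq ct^{d+\tau}$ on $\T^d_{b-1/t}$. If $g$
contains only modes $|k|>J$, then also $|g|\leq ct^de^{-J/(2t)}$ on
$\T^d_{b-1/t}$.
\end{lem}

\begin{proof}
The Fourier coefficients satisfy $|\hat g(k)|\leq e^{-b|k|}$. On the smaller
strip, $|D^{-1}g|$ is therefore at most
$\gamma^{-1}\sum_k|k|^\tau e^{-|k|/t}$. In the second case, $|g|$ is at most
$e^{-J/(2t)}\sum_ke^{-|k|/(2t)}$. Comparing the sums with integrals gives both
bounds.
\end{proof}

\begin{lem}\label{lem:k}
If $d\geq2$, there are arbitrarily large $J$ for which \eqref{eq:gap} holds with
some $k$ satisfying $0<|k|\leq8J$.
\end{lem}

\begin{proof}
Let $\Delta(J)=\min_{0<|j|\leq J}|\langle j,\omega\rangle|>0$. Dirichlet's
approximation theorem, applied to $\omega_1/\omega_2$, gives
$\Delta(J)\leq c/J$. If $\Delta(8J)>\Delta(J)/4$ held for all large $J$, then
$\Delta(8^i)$ would be bounded below by a positive multiple of $4^{-i}$, a
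contradiction. So $\Delta(8J)\leq\Delta(J)/4$ for arbitrarily large $J$. For
such $J$, take $k$ realizing $\Delta(8J)$.
\end{proof}

\end{document}
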